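\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Im{{\rm Im}\,}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calE}{{\mathcal E}}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Decay for all angular momenta]{Decay for the wave and Schr\"odinger evolutions on manifolds with conical ends: all angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calM$ be a warped product of the line with a compact manifold $\Omega$ of dimension $d$, with two conical ends. Schlag, Soffer and Staubach proved dispersive estimates on $\calM$ for each fixed angular mode. We treat arbitrary data. For $d=1$, the Euclidean bound $\|e^{it\Delta_\calM}\|_{L^1\to L^\infty}\les|t|^{-1}$ holds if and only if Jacobi fields issuing from a point grow at least linearly, uniformly, and there is a single closed geodesic, which is hyperbolic. In particular it holds on the one-sheeted hyperboloid. For every $d$ we determine when a finite loss of angular derivatives suffices. For the profiles singled out by the case $d=1$, the constants are uniform in the mode for every $\Omega$, and the optimal loss for $\Omega=S^d$ is $\frac{d-1}2$. Wave estimates follow. The proofs rest on

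\noindent (A) a representation of the radial Green function, uniform in energy and angular momentum, by a Hadamard parametrix on a simply connected surface

\noindent (B) stationary phase in energy and angular momentum together.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Schr\"odinger group of $\R^{d+1}$ obeys
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_\infty\le C|t|^{-\frac{d+1}2}\|f\|_1 .
\end{equation}
On a curved space, two features of the geodesic flow work against this bound.

The first is focusing. Hassell--Wunsch~\cite{HW} observed that conjugate points can destroy \eqref{disp}. The bound holds on flat two-dimensional cones, see Ford~\cite{F}. Jia--Zhang~\cite{JZ} recently proved pointwise bounds on non-trapping asymptotically conic manifolds of dimension at least three, with a loss governed by the multiplicity of conjugate points.

The second is trapping. Burq--Guillarmou--Hassell~\cite{BGH} proved lossless dispersive estimates on convex co-compact hyperbolic manifolds with a small limit set, by summing the explicit kernel of hyperbolic space over the group. For conic ends and thin hyperbolic trapped sets they obtained lossless Strichartz estimates on bounded time intervals; their dispersive bound in that setting is for frequency $h^{-1}$ and times up to $h|\log h|$. See Zhang~\cite{Z} for recent Strichartz estimates on such surfaces.

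We study \eqref{disp}, for all times, on the trapping manifolds introduced by Schlag--Soffer--Staubach~\cite{SSS1}.

\begin{definition}\label{def:M}
Let $\Omega$ be a closed connected Riemannian manifold of dimension $d\ge1$. Give $\calM=\R_x\times\Omega$ the metric $d\xi^2+r^2ds_\Omega^2$, where $d\xi=\sqrt{1+r'(x)^2}\,dx$. The profile $r>0$ is smooth, and $\partial_x^j(r(x)/|x|-1)=O(|x|^{-2-j})$ as $x\to\pm\infty$ for all $j\ge0$.
\end{definition}

Let $Y_n$ be a real orthonormal basis of $L^2(\Omega)$ with $-\Delta_\Omega Y_n=\mu_n^2Y_n$. The Schr\"odinger part of \cite[Theorem~1.1]{SSS1}, proved in \cite{SSS1,SSS2}, states that for every $n$ and all $f=f(x)$
\begin{equation}\label{mode}
\|e^{it\Delta_\calM}Y_nf\|_\infty\le C(n,\calM)\,|t|^{-\frac{d+1}2}\|f\|_1 .
\end{equation}
The constants obtained there grow super-exponentially. Semiclassical methods, see \cite{CSST,DSS}, later made it possible to sum over $n$ on surfaces which have a unique closed geodesic and are uniformly convex near it. The result, \cite[Theorem~III.2]{Sch}, requires spatial weights and loses angular derivatives. Schlag remarks there that the weights can probably be removed.

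Our hypotheses involve only the profile. Let $\calS$ be $\R^2$ with the metric $d\xi^2+r^2d\theta^2$ and curvature $\calK=-r_{\xi\xi}/r$. If $d=1$, this is the universal cover of $\calM$. Along a unit speed geodesic of $\calS$, let $J''+\calK J=0$, $J(0)=0$, $J'(0)=1$.

\begin{definition}\label{def:r}
The profile is \emph{unimodal} if it is nonincreasing to the left of some point and nondecreasing to the right of it. It is \emph{defocusing} if
\begin{itemize}
\item[(D1)] there is $c_0>0$ with $J(s)\ge c_0s$ for all geodesics and all $s>0$, and
\item[(D2)] $r$ has only one critical point, and $r''>0$ there.
\end{itemize}
\end{definition}

If $r''\ge0$, then $\calK\le0$ and (D1) holds with $c_0=1$. Thus the hyperboloid $r=\sqrt{1+x^2}$ is defocusing. For surfaces we obtain a complete answer, with no weights and no loss.

\begin{theorem}\label{thm1}
Let $d=1$. The following are equivalent:
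\begin{itemize}
\item[(i)] $\|e^{it\Delta_\calM}f\|_\infty\le C|t|^{-1}\|f\|_1$ for all $t\ne0$ and all $f\in L^1\cap L^2(\calM)$;
\item[(ii)] the same bound holds for $0<t<1$;
\item[(iii)] the profile is defocusing.
\end{itemize}
\end{theorem}

In general dimension we consider, for $f\in L^2(\calM)$ and $t\neq0$, the estimate
\begin{equation}\label{loss}
\|e^{it\Delta_\calM}f\|_\infty\le C|t|^{-\frac{d+1}2}\|(1-\Delta_\Omega)^{k/2}f\|_1 .
\end{equation}

\begin{theorem}\label{thm2}
Let $d\ge1$.
\begin{itemize}
\item[(a)] \eqref{loss} holds for some $k$ if and only if $r$ is unimodal. Otherwise the best constant in \eqref{mode} is at least $e^{c\mu_n}$ for large $n$, with $c>0$.
\item[(b)] If $r$ is defocusing, then for every $\Omega$
\begin{equation}\label{mixed}
\|e^{it\Delta_\calM}f\|_\infty\le C|t|^{-\frac{d+1}2}\int_\R\|f(\xi,\cdot)\|_{L^2(\Omega)}\,r^d\,d\xi .
\end{equation}
In particular, \eqref{mode} holds with a constant independent of $n$.
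\item[(c)] If $r$ is defocusing and $\Omega$ is the unit sphere $S^d$, then \eqref{loss} holds if and only if $k\ge\frac{d-1}2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:wave}
Suppose that \eqref{loss} or \eqref{mixed} holds, and denote the norm on its right-hand side by $\|f\|_X$. Let $P=\sqrt{-\Delta_\calM}$ and $\beta\in C_0^\infty((0,\infty))$. Then
\[
\|e^{itP}\beta(P/\Lambda)f\|_\infty\les\Lambda^{d+1}\la\Lambda t\ra^{-\frac d2}\|f\|_X\qquad\forall\;\Lambda>0,\ t\in\R .
\]
\end{corollary}

On a defocusing surface this gives the Euclidean wave decay $|t|^{-1/2}$ for all data in the Besov space $\dot B^{3/2}_{1,1}$ defined by $P$. We do not compute $k$ in Theorem~\ref{thm2}(a). For a defocusing profile and general $\Omega$ with $d\ge2$, part (b) allows any $k>d/2$, and we leave the optimal $k$ open.

The proofs are organized by the impact parameter $b$, the ratio of angular momentum to frequency. An elementary argument bounds the radial Green function polynomially in the angular momentum. Any approximate solution with rapidly decaying error is therefore close to the true one. Where $r\sim b$, we obtain such a solution as the Fourier transform in $\theta$ of Hadamard's parametrix on $\calS$. This covers the turning points and the top of the potential barrier at once, since $\calS$ has no caustics. The use of that parametrix on a covering space goes back to B\'erard~\cite{Ber}. As in \cite{BGH}, instability of the closed geodesic makes the windings around it summable. Where $r\gg b$ we use Jost solutions, as in \cite{SSS1,CSST}. We invoke \eqref{mode} only for finitely many $n$.

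\section{The basic setup}

\noindent Put $\xi=0$ at a point where $r$ attains its minimum $r_0$, and let $u=\int_0^\xi r^{-1}d\xi$. By \cite[Lemma~2.2]{SSS1}, $r=|\xi|/\sqrt2+c_\pm+O(|\xi|^{-1})$ at the ends, and this may be differentiated. We regard $r$ as a function of $u$. Then
\[
r\sim\la\xi\ra\sim e^{|u|/\sqrt2},\qquad \partial_u^jr=O(r),\qquad|\partial_u\log r|=|r_\xi|\le1 .
\]
Set $a=\frac{d-1}2$, $\nu_n=(\mu_n^2+a^2)^{1/2}$ and $q=r^{-a}\partial_u^2r^a-a^2$. The function $q$ and its derivatives are bounded. On the $n$-th mode, $r^{a+2}(-\Delta_\calM-\lambda^2)r^{-a}$ equals
\[
\calH=-\partial_u^2+q+\nu^2-\lambda^2r^2=-\partial_u^2+q-\lambda^2(r^2-b^2),\qquad b:=\nu/\lambda,
\]
with $\nu=\nu_n$. We treat $\nu$ as a continuous parameter. Throughout, $\lambda>0$ and $\nu\ge\nu_0$, a large constant.

Let $f_\pm$ solve $\calH f_\pm=0$ with $f_\pm\sim(\lambda r)^{-1/2}e^{\pm i\lambda\xi}$ as $u\to\pm\infty$. Write $W(f,g)=fg'-f'g$, $\calT=1/W(f_+,f_-)$ and $e_\pm=\calT f_\mp$. The outgoing Green function is symmetric, and $G(u,u')=f_+(u)e_+(u')$ for $u\ge u'$. From $W(\overline{f_\pm},f_\pm)=\pm2i$ and Green's formula,
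\begin{equation}\label{green}
e_+=\tfrac i2\overline{f_+}+\calR f_+,\qquad \Im G(u,u')=\sum_\pm e_\pm(u)\overline{e_\pm(u')},
\end{equation}
where $2i\calR=W(\overline{f_+},e_+)$. Fix $\chi\in C_0^\infty(\R)$, real and equal to $1$ near $0$. By Stone's formula, the $n$-th mode of $e^{it\Delta_\calM}\chi(P/\Lambda_0)$ has kernel $K_{\nu_n}Y_n(\omega)Y_n(\omega')$, where
\begin{equation}\label{K}
K_\nu=\frac2\pi\big(r(u)r(u')\big)^{-a}\int_0^\infty e^{-it\lambda^2}\chi(\lambda/\Lambda_0)\,\Im G(u,u')\,\lambda\,d\lambda .
\end{equation}
All our upper bounds reduce to the following statement, in which $\hat h(\vartheta)=\int e^{i\nu\vartheta}h(\nu)\,d\nu$.

\begin{prop}\label{prop:main}
The following hold for $\nu\ge2\nu_0$, uniformly in $t,u,u',\Lambda_0$.
\begin{itemize}
\item[(a)] If $r$ is unimodal, then $|t|^{1+a}|K_\nu|\les\nu^C$.
\item[(b)] If $r$ is defocusing, then $|t|^{1+a}\nu^aK_\nu=h(\nu)+O(\nu^{-2})$, where $h\in C_0^\infty((0,\infty))$ depends on $t,u,u',\Lambda_0$ and $|\hat h(\vartheta)|\les\la\vartheta\ra^{-2}$.
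\end{itemize}
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm1} and~\ref{thm2}]
The finitely many modes with $\nu_n<2\nu_0$ are covered by \eqref{mode}. For the others it suffices to prove bounds uniform in $\Lambda_0$. The local Weyl law~\cite{Hor68} gives
\begin{equation}\label{weyl}
\sum_{j\le\nu_n<j+1}|Y_n(\omega)|^2\les\la j\ra^{2a}.
\end{equation}
With Proposition~\ref{prop:main}(a), this yields \eqref{loss} for large $k$.

Now let $r$ be defocusing. Then $h$ is bounded in $H^1(\R)$, so that $\sum_j\sup_{[j,j+1]}|h|^2\les1$. By \eqref{weyl}, $\sum_n|K_{\nu_n}Y_n(\omega)|^2\les|t|^{-2-2a}$, and Cauchy--Schwarz gives \eqref{mixed}.

By Poisson summation, $\sum_{\nu\in\Gamma}h(\nu)e^{i\nu\vartheta}$ is uniformly bounded for any fixed arithmetic progression $\Gamma$. If $\Omega$ is a circle of length $\ell$, the kernel to be estimated is $\frac2\ell\sum K_\nu\cos\nu(\omega-\omega')$, summed over $2\nu_0\le\nu\in\frac{2\pi}\ell\mathbb Z$. Hence (iii) implies (i) in Theorem~\ref{thm1}.

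On $S^d$, $d\ge2$, the harmonics of degree $l$ have $\nu=l+a$. Their projector has kernel $N_l\varphi_l(\gamma)$, where $\gamma$ is the distance and $N_l=c\nu^{2a}(1+O(\nu^{-1}))$. The Dirichlet--Mehler formula reads
\[
\varphi_l(\gamma)=c_a(\sin\gamma)^{1-2a}\int_0^\gamma\cos(\nu\vartheta)(\cos\vartheta-\cos\gamma)^{a-1}d\vartheta .
\]
Use it for $\gamma\le\pi/2$, and use $\varphi_l(\pi-\gamma)=e^{i\pi(\nu-a)}\varphi_l(\gamma)$ otherwise. Thus $\varphi_l(\gamma)$ is the integral of $e^{i\nu\vartheta}$ against a measure independent of $l$, whose total variation is bounded uniformly in $\gamma$. Moreover $N_l\,\nu^{-a}(1+\nu^2-a^2)^{-a/2}=c+O(\nu^{-1})$. Poisson summation handles the constant, and $\sum_l\nu^{-1}|h(\nu)|\les1$ handles the error. This proves \eqref{loss} for $k=a$. Larger $k$ follow because $(1-\Delta_\Omega)^{-\eps}$ is bounded on $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wave}]
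This is a version of a known subordination argument, cf.~\cite{DPR}. For $g\in L^1\cap L^2$, apply the Phragm\'en--Lindel\"of theorem to $z^{1+a}\la e^{-zP^2}f,g\ra$. It gives $\|e^{-zP^2}f\|_\infty\les|z|^{-1-a}\|f\|_X$ for ${\rm Re}\,z>0$. With $\tau=\Lambda t$ and $F(x)=e^{x+i\tau\sqrt x}\beta(\sqrt x)$,
\[
e^{itP}\beta(P/\Lambda)=\frac1{2\pi}\int\hat F(v)\,e^{-(1+iv)P^2/\Lambda^2}dv .
\]
Here $\|\hat F\|_2\les1$, and $\hat F(v)=O((1+|v|+|\tau|)^{-\infty})$ unless $|v|\sim|\tau|$. Hence $\int|\hat F(v)|\la v\ra^{-1-a}dv\les\la\tau\ra^{-d/2}$.
\end{proof}

The rest of the proof uses the following terms. All bounds are uniform in any further parameters.

\begin{definition}
A function of $\lambda,b$, and possibly of $u,\theta$, is a \emph{symbol} if it stays bounded under repeated application of $\lambda\partial_\lambda$, $b\partial_b$, $\partial_u$, $\partial_\theta$. It is a \emph{decaying symbol} if all these bounds are $O(e^{-c|\theta|})$. A function $F$ is \emph{tempered} if $(\lambda\partial_\lambda)^jF=O(\nu^{C_j})$ for all $j\geq0$, the derivatives now being taken at fixed $\nu$. It is \emph{negligible} if these quantities are all $O(\nu^{-\infty})$.
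\end{definition}

The coordinates $(\lambda,\nu)$ give the same symbols as $(\lambda,b)$. A tempered function of size $O(\nu^{-\infty})$ is negligible. This follows from the inequality
\begin{equation}\label{interp}
\|F^{(j)}\|_\infty^2\les\|F\|_\infty\big(\|F\|_\infty+\|F^{(2j)}\|_\infty\big)
\end{equation}
on intervals of length $\sim1$ in the variable $\log\lambda$.

\section{The scattering theory for large angular momenta}

\subsection{Jost solutions and a priori bounds}

In this subsection $r$ is only assumed unimodal. Let
\[
p=\sqrt{r^2-b^2},\qquad S_\pm(u,b)=\pm\xi\pm\int_u^{\pm\infty}(r-p)\,dv ,
\]
where $S_+$ is considered for $u\ge-1$, $b\le\frac34r(\max(u,0))$, and $S_-$ for $u\le1$, $b\le\frac34r(\min(u,0))$. In these ranges $p\sim r$ and $\partial_uS_\pm=\pm p$. Since $r-p=b^2/(r+p)$,
\begin{equation}\label{S}
|\partial_u^j(b\partial_b)^l(S_\pm\mp\xi)|\les b^2/r .
\end{equation}

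\begin{lemma}\label{lem:jost}
In these ranges $f_\pm=(\lambda p)^{-1/2}e^{i\lambda S_\pm}m_\pm$, where $\nu(m_\pm-1)$ is a symbol. In particular, $(\lambda r)^{1/2}e^{\mp i\lambda\xi}f_\pm$ is tempered.
\end{lemma}

\begin{proof}
Use $S=S_+$ as independent variable. Then $S\ge-C$ and $\la S\ra\sim r$. The equation becomes $m_+''+2i\lambda m_+'=Zm_+$, with $Z=p^{-2}(q-p^{1/2}\partial_u^2p^{-1/2})$. Thus
\[
m_+(S)=1+\int_0^\infty\frac{e^{2i\lambda z}-1}{2i\lambda}(Zm_+)(S+z)\,dz .
\]
We have $Z=O(\la S\ra^{-2})$, and this is stable under $\la S\ra\partial_S$ and $b\partial_b$. Volterra iteration gives $m_+-1=O((\lambda r)^{-1})=O(\nu^{-1})$. Derivatives in $S$ and $b$ fall on $Zm_+$. After an integration by parts, $\lambda\partial_\lambda$ acts on $(Zm_+)(S+z)$ as $\lambda\partial_\lambda-z\partial_z-2$, and $z\les\la S+z\ra$. Induction on $l$, and then on $i+j$, therefore gives $(\lambda\partial_\lambda)^l(b\partial_b)^i\partial_S^j(m_+-1)=O(\lambda^{-1}\la S\ra^{-1-j})$. The last assertion follows from \eqref{S}, as $\lambda b^2/r\le\nu$.
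\end{proof}

\begin{lemma}\label{lem:apriori}
\emph{(a)} Fix $A\geq8$. For $b\ge r_0/4$ and $r(u),r(u')\le Ab$, the functions $G(u,u')$ and $e_\pm(u)$ are tempered, and their first $u$-derivatives are $O(\nu^C)$.

\emph{(b)} $\calR$ and $\calT$ are tempered. For $b\le r_0/2$, $\calR$ is negligible and $e^{i\lambda(S_++S_-)(0,b)}\calT$ is a symbol.

\emph{(c)} For $b\ge4r(u)$, the functions $(b/r(u))^{2a}e_\pm(u)$ are negligible.
\end{lemma}

\begin{proof}
(a) Let $B\le b\le2B$, $I=[u_-,u_+]=\{r\le2AB\}$ and $w=G(\cdot,u')$. Then $w'=n_\pm w$ at $u_\pm$, with $n_\pm=(f_\pm'/f_\pm)(u_\pm)$. By Lemma~\ref{lem:jost}, $n_\pm/\nu$ are symbols and $\pm\Im n_\pm\sim\nu$. Taking the imaginary part of $\int_I\bar w\calH w$ gives $\nu|w(u_\pm)|^2\les|w(u')|$.

Put $Q=\lambda^2r^2-\nu^2+2+\|q\|_\infty$ and $\calE=|w'|^2+Q|w|^2$. On $I\cap\{Q\ge1\}$ we have $r\sim B$. By unimodality, each point of this set is joined to $u_+$ or $u_-$ by an interval of bounded length on which $Q$ is monotone and $1\le Q\les\nu^2$. There $|\calE'|\le(|Q'|/Q+C)\calE$, except that $\sqrt\calE$ may jump by at most $1$ at $u'$. Gronwall's inequality gives
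\[
|w|^2\les\nu^2(1+\nu|w(u')|)\quad\text{on }I\cap\{Q\ge1\}.
\]
On the interval $\{Q<1\}$ the potential of $\calH$ exceeds $1$, so $|w|''\ge|w|-\delta_{u'}$. By the maximum principle, $|w|$ exceeds its larger endpoint value there by at most $\frac12$. Hence $\sup_I|w|\les\nu^3$, and the equation bounds $w'$. Next, Green's formula gives
\[
\partial_\lambda G(u,u')=2\lambda\int_IG(u,v)r^2G(v,u')\,dv+\sum_\pm\pm(\partial_\lambda n_\pm)G(u,u_\pm)G(u_\pm,u').
\]
Since $\lambda^2\int_Ir^2\,dv\les\nu^2$, induction shows that $G$ is tempered. So is $e_\pm(u)=G(u_\pm,u)/f_\pm(u_\pm)$.

(b) For $b\ge r_0/4$, evaluate $e_+=\calT f_-$ at $u_-$ and the first identity of \eqref{green} at $u_+$. For $b\le r_0/2$, Lemma~\ref{lem:jost} applies to both $f_+$ and $f_-$ on $[-1,1]$, and gives the claim for $\calT$. It also shows that the constant $W(\overline{f_+},f_-)$ equals $e^{i\lambda(S_--S_+)}$ times a symbol there. Average in $u$ against a bump function and integrate by parts. The result is $O(\lambda^{-\infty})$ with all derivatives, and $\lambda\gtrsim\nu$.

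(c) On the interval $\{r\le b/2\}$ the potential of $\calH$ is at least $\nu^2/4$. The distance from $u$ to its endpoints is at least $\log(b/2r(u))$. By (a) and the maximum principle, $|e_\pm(u)|\les\nu^C(2r(u)/b)^{\nu/2}$. Now apply \eqref{interp}, with $\nu_0\ge16a$.
\end{proof}

By the symmetry of $G$ and the reflection $u\mapsto-u$, it suffices to prove Proposition~\ref{prop:main} when
\begin{equation}\label{order}
u\ge\max(u',0),\qquad R:=r(u)\ge\rho:=r(u').
\end{equation}
Let $1=\psi_1+\psi_2+\psi_3$, where the $\psi_j$ are smooth functions of $b/\rho$ supported in $(0,\frac12]$, $[\frac14,8]$ and $[4,\infty)$, respectively. On the support of $\psi_1$ we use
\begin{equation}\label{outer}
G(u,u')=\begin{cases}\frac i2f_+(u)\overline{f_+(u')}+\calR f_+(u)f_+(u'),&u'\ge0,\\ \calT f_+(u)f_-(u'),&u'<0.\end{cases}
\end{equation}
A \emph{tempered} (or \emph{negligible}) \emph{wave} will mean a sum of boundedly many terms
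\[
e^{i\lambda L}(1+\lambda R)^{-\frac12}(1+b/\rho)^{-2a}F,
\]
where $L=O(R)$ is a real constant and $F$ is tempered (or negligible).

\begin{corollary}\label{cor:waves}
$(\psi_1+\psi_2)G$ is a tempered wave, and $\psi_3\Im G$ is a negligible wave.
\end{corollary}

\begin{proof}
For $\psi_1G$, use \eqref{outer} and Lemmas~\ref{lem:jost} and~\ref{lem:apriori}(b). Split the other two terms smoothly into the ranges $b\le R/2$ and $b\ge R/4$. In the first, write $G=f_+(u)e_+(u')$ and apply Lemma~\ref{lem:jost} to $f_+$. In the second, $\lambda R\le4\nu$; we take $L=0$ and use \eqref{green} for $\Im G$. In both ranges Lemma~\ref{lem:apriori}(a),(c) controls the remaining factors.
\end{proof}

\subsection{The parametrix}

From here to the end of Section~\ref{sec:osc}, $r$ is defocusing. The metric of $\calS$ is $r^2(du^2+d\theta^2)$. By (D1) and the Cartan--Hadamard theorem, there are global polar coordinates $(s,\varphi)$ about any point $y=(u',0)$. In them the metric is $ds^2+J^2d\varphi^2$. The distance $s$ satisfies $s_u^2+s_\theta^2=r^2$. The Clairaut constant $s_\theta=r(u')\sin\varphi$ is constant on geodesics from $y$. Since $J|\partial_\theta\varphi|=|s_u|$,
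\begin{equation}\label{jacobi}
|s_{\theta\theta}|=J^{-1}\sqrt{r(u)^2-s_\theta^2}\,\sqrt{r(u')^2-s_\theta^2}.
\end{equation}

We recall Hadamard's construction, see \cite[Section~17.4]{Hor}. Let $V=q/r^2$, $U=J_s/J$ and $F_j=\partial_{\lambda^2}^j\frac i4H_0^{(1)}(\lambda s)$. Then
\begin{equation}\label{Fj}
F_j=\lambda^{-2j}e^{i\lambda s}g_j(\lambda s),\qquad|(z\partial_z)^lg_j(z)|\les z^{-\frac12}(1+z)^j .
\end{equation}
Let $v_0=(s/J)^{1/2}$, and let $v_j$ be the smooth solution of
\begin{equation}\label{transport}
(\partial_s+\tfrac12U)(s^{j-\frac12}v_j)=s^{j-\frac32}(\Delta_\calS-V)v_{j-1}.
\end{equation}
This equation also holds for $j=0$, with $v_{-1}=0$. One has
\begin{equation}\label{hadamard}
(-\Delta_\calS+V-\lambda^2)\sum_{j\le N}v_jF_j=\delta_y+F_N\,(V-\Delta_\calS)v_N .
\end{equation}

\begin{lemma}\label{lem:geom}
Fix a strip $\{r\le C_1\}$ containing $y$. On its part where $s\ge1$, the following hold uniformly in $y$: $s\sim\la\theta\ra$; $J\gtrsim e^{cs}$; all derivatives of $s$ of positive order are bounded; and $v_j$ and all its derivatives are $O(e^{-cs})$. Here $c>0$ is independent of $j$ and of the order of the derivative.
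\end{lemma}

\begin{proof}
The first claim is clear. A geodesic with Clairaut constant $b$ satisfies $\dot\xi^2=1-b^2/r^2$ and $\ddot\xi=b^2r_\xi/r^3$. Hence strips containing $\{\xi=0\}$ are convex. By (D2) there is a thin strip of this kind on which $\calK\le-\kappa^2<0$. In the rest of $\{r\le C_1\}$ we have $|\dot\xi|\ge\frac12$ if $|b|\le r_0/2$, and $|\ddot\xi|\gtrsim1$ otherwise. So a geodesic segment in $\{r\le C_1\}$ lies in the thin strip, except for initial and final pieces of bounded length.

The solution $U$ of $U_s+U^2=-\calK$ exists for all $s>0$. Riccati comparison gives $|U|\les1$ for $s\ge1$. In the thin strip, (D1) gives $J_{ss}\ge\kappa^2c_0$ for $s\geq1$, so $U\ge0$ after a bounded time. Then $U_s\ge\kappa^2-U^2$ gives $U\ge\kappa/2$ after a further bounded time. Therefore
\begin{equation}\label{expand}
\int_{s_1}^{s_2}U\,ds\ge\frac\kappa2(s_2-s_1)-C,\qquad1\le s_1\le s_2,
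\end{equation}
along the segment. This proves the bound on $J$.

Let $X=\partial_s$ and $Y=J^{-1}\partial_\varphi$. Then $\nabla_XX=\nabla_XY=0$, $\nabla_YX=UY$, $\nabla_YY=-UX$ and $[X,Y]=-UY$. If $(X+\alpha U)v=g$ with $\alpha$ constant, then
\[
\big(X+(\alpha+l)U\big)Y^lv=Y^lg+\sum_{i<l}c_{il}\,(Y^{l-i}U)\,Y^iv,\qquad c_{0l}=-\alpha .
\]
Take $v=U$, $\alpha=1$ and $g=-\calK$. For $l\geq1$ we find that $(X+(l+2)U)Y^lU$ is a polynomial in the $Y^iU$, $i<l$, and in covariant derivatives of $\calK$. The data at $s=1$ are bounded by compactness. By \eqref{expand} and induction, every $Y^lU$ is bounded. The equations then bound the $X$-derivatives. Thus the frame $X=\nabla s$, $Y$ has bounded derivatives of all orders. The same induction, applied to \eqref{transport} with $\alpha=\frac12$, bounds each derivative of $v_j$ by $Cs^Ce^{-\kappa s/4}$.
\end{proof}

\begin{prop}\label{prop:param}
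Fix $A\ge16$. Let $B\ge r_0$, $B/4\le b\le8B$ and $B\le r(u),r(u')\le AB$. Up to a negligible error, whose $u$-derivative is $O(\nu^{-\infty})$,
\begin{equation}\label{param}
G(u,u')=\int_\R e^{i\lambda(s-b\theta)}(\lambda s)^{-\frac12}\,m(\lambda,u,\theta)\,d\theta,\qquad|(\lambda\partial_\lambda)^jm|\les e^{-c|\theta|}.
\end{equation}
On the support of $m$, $B|\theta|\les s\les B\la\theta\ra$. Where also $s\gtrsim B$, the functions $s_u/B$ and $s_\theta/B$ are symbols, and $m$ is a decaying symbol. There is $B_0$ such that for $B>B_0$ one has $uu'>0$, $|\theta|\le\sqrt2\pi$ and $J\sim s$ on the support of $m$.
\end{prop}

\begin{proof}
We first choose a cutoff $\zeta=\zeta_1(u)\zeta_2(\theta)$. As $B\to\infty$, the metric of the end containing $y$, with lengths divided by $B$, converges locally smoothly to the flat metric with polar angle $\theta/\sqrt2$. Let $\zeta_1$ be supported in this end, in $B/16\le r\le3AB$, and equal to $1$ for $B/8\le r\le2AB$. Let $\zeta_2$ be supported in $|\theta|\le\sqrt2\pi-\delta$ and equal to $1$ for $|\theta|\le\sqrt2\pi-2\delta$. The flat segments from $y$ to the support of $\zeta$ avoid a neighborhood of the vertex. Geodesics of $\calS$ between given points are unique, so the rescaled normal coordinates and Hadamard coefficients converge smoothly on this support. In particular $B^{2j}v_j$ is bounded with all derivatives. The flat segments ending on the support of $\zeta_2'$ pass within $O(A\delta)$ of the vertex. Fix $\delta$ small and then $B_0$ large, so that $|s_\theta|\le B/8$ there for $B>B_0$.

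For $B\le B_0$ we take instead $\zeta_2=1$, and $\zeta_1$ supported in $\{r\le3AB\}$ and equal to $1$ on $\{r\le2AB\}$. Lemma~\ref{lem:geom} then supplies the bounds on $s$ and $v_j$.

In both cases $\lambda B\sim\nu$. By \eqref{Fj}, $v_jF_j$ equals $(\lambda B)^{-j}e^{i\lambda s}(\lambda s)^{-1/2}$ times an amplitude with the bounds claimed for $m$. Let $E$ be a Borel sum of $\sum v_jF_j$ in the parameter $\lambda B$. Define $w(u)=\int e^{-i\nu\theta}\zeta E\,d\theta$. This is the integral in \eqref{param}, and it is tempered. Writing $\calH w=\delta_{u'}+g$, we have
\[
G(u,u')-w(u)=-\int G(u,v)g(v)\,dv .
\]
There are three contributions to $g$. The error from \eqref{hadamard} is $O(\nu^{-\infty})$. Terms with a derivative on $\zeta_2$, or on $\zeta_1$ in $r\le B/8$, are supported where $|s_\theta|\le b/2$. They are $O(\nu^{-\infty})$ by integration by parts in $\theta$. Lemma~\ref{lem:apriori}(a) disposes of these two contributions.

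The remaining terms are supported in $2AB\le r(v)\le3AB$. There $G(u,v)=e_\pm(u)f_\pm(v)$ for $\pm v>0$. Also $\pm s_v\ge AB$, because $|s_\theta|\le AB$ and strips are convex. The phase $\lambda(S_\pm+s)$ of the $v$-integral thus has derivative of size $\sim\nu$, and this contribution is $O(\nu^{-\infty})$ as well. The same argument applies after one $u$-derivative. Since $G-w$ is tempered, it is negligible.
\end{proof}

\subsection{The structure of the Green function}

We return to the situation \eqref{order} and single out three types of terms.

\smallskip
\underline{Type I:} $\lambda^{-1}(R\rho)^{-\frac12}e^{i\lambda\Sigma(b)}m(\lambda,b)$. Here $m$ is a symbol whose $b$-support lies in an interval $I\subset(0,\rho]$. On $I$, $\Sigma'$ is a symbol, and for some constant $0\le\ell\les R$
\begin{equation}\label{typeI}
L:=\Sigma-b\Sigma'\sim\ell,\qquad|(b\partial_b)^jL|\les\ell,\qquad|\Sigma''|\gtrsim\frac\ell{R\rho}.
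\end{equation}

\underline{Type II:} $(\lambda R)^{-\frac12}\int e^{i\lambda(\phi(\theta)-b\theta+\sigma(b))}m(\lambda,b,\theta)\,d\theta$. Here $m$ is a decaying symbol supported in $b\sim B$, for some $B\les\rho$. On and near its support, $\phi'/B$ and $\sigma'$ are symbols, $|\phi|+|\sigma|\les R\la\theta\ra$, and $|\phi''\sigma''|\le\frac12$.

\smallskip
\underline{Type III:} $\psi_2$ times the integral in \eqref{param}, with $B=\rho\sim R$.

\begin{lemma}\label{lem:structure}
$(\psi_1+\psi_2)G$ is the sum of a negligible wave and boundedly many terms of these types.
\end{lemma}

\begin{proof}
\underline{Step 1: $\psi_2G$.} If $R\le A\rho$, Proposition~\ref{prop:param} with $B=\rho$ gives a term of type III. Otherwise choose $u_1>0$ with $r(u_1)=A\rho$, and apply the proposition to the last factor in
\[
G(u,u')=\frac{f_+(u)}{f_+(u_1)}\,G(u_1,u').
\]
We get an integral as in type II, with $\phi=s(u_1,\cdot)\ge(A-1)\rho$ and $\sigma=S_+(u,\cdot)-S_+(u_1,\cdot)$. By \eqref{jacobi} and (D1), $|\phi''|\le2\rho/c_0$. By \eqref{S}, $|\sigma''|\le C/(A\rho)$ with $C$ independent of $A$. We fix $A$ so large that $|\phi''\sigma''|\le\frac12$.

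\smallskip
\underline{Step 2: formulas for $\calT$ and $\calR$.} Let $B=2^jr_0$, $j\ge0$, and $B/4\le b\le B$. Choose $u_1>0$ with $r(u_1)=8B$. Choose $u_2$ with $r(u_2)=4B$, negative for $\calT$ and positive for $\calR$. Measure $s$ from $(u_1,0)$, let $\phi=s(u_2,\cdot)$, and write $S(v,b)=S_\pm(v,b)$ for $\pm v\ge0$. We claim that, up to negligible errors, both coefficients have the form
\begin{equation}\label{coef}
\nu^{\frac12}\int e^{i\lambda(\phi(\theta)-b\theta-S(u_1,b)-S(u_2,b))}m(\lambda,b,\theta)\,d\theta ,
\end{equation}
with a decaying symbol $m$. Moreover, on the support of $m$ we have $B/8\le\phi'\le2B$, and the geodesic arrives at $(u_2,\theta)$ moving away from $\{\xi=0\}$.

The restriction on $\phi'$ can always be imposed, by nonstationary phase. For $\calT=G(u_2,u_1)/(f_+(u_1)f_-(u_2))$ the claim is then immediate from \eqref{param}. For $\calR$ we use
\[
2i\calR f_+(u_1)=W\big(\overline{f_+},G(\cdot,u_1)\big)(v),\qquad v>0,\quad 3B\le r(v)\le5B .
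\]
By a smooth cutoff in $s_v/B$, split the integral \eqref{param} for $G(v,u_1)$ into $w_{\rm in}$, where $s_v\le2B$, and $w_{\rm out}$, where $s_v\ge B$. On the overlap $|s_\theta|\ge2B\ge2b$. As in the preceding proof, it follows that $\calH w_{\rm in}=O(\nu^{-\infty})$. So $W(\overline{f_+},w_{\rm in})$ is constant in $v$ up to $O(\nu^{-\infty})$. Its phase has $v$-derivative $\lambda(s_v-p)\le(2-\sqrt8)\lambda B$. Averaging in $v$ shows that this Wronskian is $O(\nu^{-\infty})$. The term $W(\overline{f_+},w_{\rm out})(u_2)$ gives \eqref{coef}, with an error that is tempered and hence negligible.

\smallskip
\underline{Step 3: $\psi_1G$.} Take a dyadic partition of unity in $b$. Insert \eqref{coef} into \eqref{outer}, or Lemma~\ref{lem:apriori}(b) if $b\le r_0/2$. Split \eqref{coef} smoothly into $\theta\ge\theta_*$ and $\theta\le\theta_*+1$, with $\theta_*$ large. Note that $\theta>0$ on the support, since $\phi'>0$.

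The first part occurs only for the finitely many $B\le B_0$. For it,
\[
\sigma=S(u,\cdot)+S(u',\cdot)-S(u_1,\cdot)-S(u_2,\cdot)
\]
has $|\sigma''|\les1$. By \eqref{jacobi} and Lemma~\ref{lem:geom}, $|\phi''|\les e^{-c\theta}$. So this part is of type II once $\theta_*$ is fixed large enough.

In the second part $|\phi''|\sim B$, by \eqref{jacobi}. There is at most one critical point $\phi'(\theta)=b$. It belongs to the geodesic that leaves $(u_1,0)$ inward with Clairaut constant $b$. This geodesic crosses $\{\xi=0\}$ if $b<r_0$ and turns back if $b>r_0$, and the angle it sweeps out tends to infinity as $b\to r_0$. Up to a negligible error, stationary phase thus produces an exponential times a symbol. The symbol is supported in $b\le r_0-\eps$ for $\calT$, and in $b\ge r_0+\eps$ for $\calR$. The critical value of $\phi-b\theta$ is $\int p\,|dv|$ along the geodesic, and its $b$-derivative $-\theta$ is a symbol.

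Summing the dyadic pieces, we are left with at most three terms (direct, transmitted and reflected) of the form in type I. In each, $\Sigma=\int p\,|dv|$ along the corresponding geodesic from the level $u'$ to the level $u$ with Clairaut constant $b$, and $\Sigma'$ is a symbol. This geodesic sweeps out the angle $-\Sigma'$ and has length $L=\Sigma-b\Sigma'$. By \eqref{jacobi} and (D1),
\[
|\Sigma''|=\frac{J(L)}{p(u)p(u')}\ge\frac{c_0L}{R\rho}.
\]
For the direct and transmitted terms, $L=\int_{\xi'}^\xi(r/p)\,d\xi$ with $p\sim r$, and we take $\ell=\xi-\xi'$. For the reflected term, $R/2\le R-b\le L\les R$ and $b\partial_bL=-b^2\Sigma''$, and we take $\ell=R$. This proves \eqref{typeI}.
\end{proof}

\section{The oscillatory integral estimates}\label{sec:osc}

Let $\eta(\nu)$ be a smooth cutoff, equal to $0$ for $\nu\le\nu_0$ and to $1$ for $\nu\ge2\nu_0$. For a function $F(\lambda,\nu)$ put
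\[
h_F(\nu)=|t|\,\eta(\nu)\int_0^\infty e^{-it\lambda^2}\Big(\frac{|t|\lambda}R\Big)^a\Big(\frac b\rho\Big)^a\chi(\lambda/\Lambda_0)\,F\,\lambda\,d\lambda .
\]
By \eqref{K}, $|t|^{1+a}\nu^aK_\nu=\frac2\pi h_{\Im G}(\nu)$ for $\nu\ge2\nu_0$. Since $t$ may have either sign, bounds for $F$ imply the same bounds for $\bar F$. For $b\les\rho$ the factor $\eta(\nu)(b/\rho)^a\chi(\lambda/\Lambda_0)$ is a symbol supported in $\lambda\rho\gtrsim1$. We absorb it into the amplitudes.

\begin{lemma}\label{lem:lambda}
Let $L\in\R$ and $|(\lambda\partial_\lambda)^j\alpha|\le\min(1,\lambda R)^a(1+\lambda|L|)^{-\frac12}$ for $j\le a+3$, where $\alpha$ vanishes for large $\lambda$. Then
\[
|t|\,\Big|\int_0^\infty e^{i(\lambda L-t\lambda^2)}\Big(\frac{|t|\lambda}R\Big)^a\alpha(\lambda)\,\lambda\,d\lambda\Big|\les\Big(1+\frac{|L|}R\Big)^a .
\]
\end{lemma}

\begin{proof}
Decompose smoothly into dyadic pieces $\lambda\sim\Lambda$, and put $\tau=|t|\Lambda^2$. Unless $|t|\Lambda\sim|L|$, integration by parts bounds a piece by $\tau^{1+a}(1+\tau)^{-2-a}$. This is summable over $\Lambda$. By van der Corput's lemma, each of the boundedly many other pieces is $\les|t|^{1/2}(|L|/R)^a\Lambda(\Lambda|L|)^{-1/2}\sim(|L|/R)^a$.
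\end{proof}

We have $(b/\rho)^a(1+b/\rho)^{-2a}\le\min(1,\rho/b)^a\le\min(1,\lambda R)^a$. So the lemma gives $h_F=O(\nu^C)$ for a tempered wave, and $h_F=O(\nu^{-\infty})$ for a negligible one. Corollary~\ref{cor:waves} used only unimodality, and Proposition~\ref{prop:main}(a) follows. By Lemma~\ref{lem:structure}, part (b) reduces to proving
\begin{equation}\label{goal}
|\hat h_F(\vartheta)|\les\la\vartheta\ra^{-2}
\end{equation}
for each of the three types.

\begin{lemma}
\eqref{goal} holds for $F$ of type I.
\end{lemma}

\begin{proof}
Here
\[
\hat h_F(\vartheta)=\frac{|t|}{\sqrt{R\rho}}\iint e^{i(\nu\vartheta+\lambda\Sigma(\nu/\lambda)-t\lambda^2)}\Big(\frac{|t|\lambda}R\Big)^am\,d\lambda\,d\nu .
\]
Since $\Sigma'$ is a symbol, $\partial_\nu(e^{i\lambda\Sigma}m)$ is again $e^{i\lambda\Sigma}$ times a symbol. Hence $\vartheta^2\hat h_F$ has the same form as $\hat h_F$, and it suffices to prove $|\hat h_F|\les1$.

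Localize to $\lambda\sim\Lambda$ and put $\tau=|t|\Lambda^2$. As $1\les\nu\les\Lambda\rho$, such a piece is trivially $O(\tau^{1+a})$. At fixed $\nu$, the $\lambda$-derivative of the phase is $L(b)-2t\lambda$. Unless $|t|\Lambda\sim\ell$, integration by parts and \eqref{typeI} gain a factor $(1+\tau)^{-2-a}$. These pieces have a bounded sum. It remains to treat boundedly many $\Lambda$ with $|t|\Lambda\sim\ell\les R$ and $\tau\ge1$.

Substitute $\nu=\lambda b$, and let $\Phi=\Sigma+b\vartheta$ and $\delta=(R\rho/\tau)^{1/2}$. The phase $\lambda\Phi-t\lambda^2$ is quadratic in $\lambda$, with critical point $\lambda_c=\Phi/2t$. By stationary phase in $\lambda$, the piece is a constant multiple of
\begin{equation}\label{bint}
\delta^{-1}\int_I\Big(e^{i\Phi^2/4t}\,m_1(\lambda_c(b),b)+O(\tau^{-1})\Big)\,db ,
\end{equation}
where $m_1$ is a symbol supported in $\lambda\sim\Lambda$. The error contributes $\les\rho/(\delta\tau)\le1$.

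Let $b_c$ minimize $|\Phi'|$ on the closure of $I$. By \eqref{typeI}, $\Phi'$ is monotone and
\[
\Lambda|\Phi'(b)|\gtrsim\frac{\Lambda\ell}{R\rho}|b-b_c|\sim\delta^{-2}|b-b_c| .
\]
The set where $b\le\delta$ or $|b-b_c|\le\delta$ contributes $O(1)$ to \eqref{bint}. Divide the rest by the intervals $I_j=[2^j\delta,2^{j+1}\delta]$, $j\ge0$. The function $\lambda_c$ has at most two intervals of monotonicity. Therefore $m_1(\lambda_c,b)\Lambda/\lambda_c$ has variation $O(1)$ on each $I_j$. The derivative of the phase is $\lambda_c\Phi'$. One integration by parts bounds the contribution of $I_j$ to \eqref{bint} by
\[
\frac{C\delta}{\max(\delta,{\rm dist}(b_c,I_j))}.
\]
This is $O(1)$ for all $j$, and $O(2^{-j})$ for all but three values of $j$.
\end{proof}

\begin{lemma}
\eqref{goal} holds for $F$ of type II.
\end{lemma}

\begin{proof}
We integrate in $\nu$ first. Localize smoothly to $|\theta-j|\le1$, $j\in\mathbb Z$, and put $b=Bz$. The corresponding part of $\int e^{i\nu\vartheta}F\,d\nu$ is
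\[
(\lambda R)^{-\frac12}\lambda B\iint e^{i\lambda B\Psi}m\,dz\,d\theta,\qquad\Psi=z(\vartheta-\theta)+\frac{\phi(\theta)+\sigma(Bz)}B ,
\]
with $\lambda B\gtrsim1$. We claim that it is a sum of boundedly many terms
\[
e^{-c|j|}\la\vartheta-j\ra^{-2}(\lambda R)^{-\frac12}e^{i\lambda L}m_2(\lambda),\qquad|L|\les R\la j\ra,
\]
where $m_2$ is a symbol supported in $\lambda R\gtrsim1$.

If $|\vartheta-j|\le C$, all derivatives of $\Psi$ of positive order are bounded, and $|\det\Psi''|=|1-\phi''\sigma''|\ge\frac12$. The claim follows from stationary phase on boundedly many small balls. If $|\vartheta-j|>C$ with $C$ large, then $|\partial_z\Psi|\sim|\vartheta-j|$. Take for $L$ a value of $\phi+\sigma$ on the support, so that $B\Psi-L=O(B|\vartheta-j|)$. Integration by parts in $z$ gains any power of $\lambda B|\vartheta-j|$, which proves the claim.

Now Lemma~\ref{lem:lambda} gives $|\hat h_F(\vartheta)|\les\sum_je^{-c|j|}\la j\ra^{a+\frac12}\la\vartheta-j\ra^{-2}\les\la\vartheta\ra^{-2}$.
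\end{proof}

\begin{lemma}
\eqref{goal} holds for $F$ of type III.
\end{lemma}

\begin{proof}
Let $\phi=s(u,\cdot)$. This function is Lipschitz with constant $\rho$, and $\phi(\vartheta)\les R\la\vartheta\ra$. Integration in $\nu$ gives
\[
e^{i\lambda\phi(\vartheta)}\alpha(\lambda):=\int\lambda\rho\,Z\big(\lambda,\lambda\rho(\vartheta-\theta)\big)\,e^{i\lambda\phi(\theta)}(\lambda\phi(\theta))^{-\frac12}m\,d\theta .
\]
Here $Z$ is a symbol in $\lambda$ with values in the Schwartz space, and it vanishes unless $\lambda\rho\gtrsim1$. We have $\lambda|\phi(\theta)-\phi(\vartheta)|\le\lambda\rho|\theta-\vartheta|$, and $\phi(\theta)\gtrsim\rho|\theta|$ on the support of $m$. Hence for all $j$ and all $N\geq2$,
\begin{align*}
(1+\lambda\phi(\vartheta))^{\frac12}|(\lambda\partial_\lambda)^j\alpha|
&\les\int\lambda\rho\,\la\lambda\rho(\vartheta-\theta)\ra^{-2N}\big(1+|\lambda\rho\theta|^{-\frac12}\big)e^{-c|\theta|}\,d\theta\\
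&\les\la\vartheta\ra^{-N}.
\end{align*}
Apply Lemma~\ref{lem:lambda} with $L=\phi(\vartheta)$ and $N\ge a+2$.
\end{proof}

This completes the proof of Proposition~\ref{prop:main}.

\section{The necessity of the hypotheses}

It remains to prove the converse statements. In Theorem~\ref{thm1}, (i) trivially implies (ii).

\begin{proof}[Proof that \emph{(ii)} implies \emph{(iii)} in Theorem~\ref{thm1}]
Put $\tau=1/4t$ and $\mathcal U(\tau)=4\pi it\,e^{it\Delta_\calM}$. By (ii), $\|\mathcal U(\tau)\|_{1\to\infty}\le C_0$ for $\tau\ge1$. Take $0\le\beta\in C_0^\infty((1,2))$ with integral $1$. For $s>0$ and $T\ge1$ let
\[
A_T(s)=\int\beta(\tau)e^{-iT\tau s^2}\mathcal U(T\tau)\,d\tau .
\]
This is a Schwartz function of $P$. Its kernel is therefore continuous, and it is bounded by $C_0$. The Laplace transform of $\sin(\lambda\sqrt z)$ gives
\begin{equation}\label{AT}
A_T(s)=T^{\frac12}\int_0^\infty g\big(T(z-s^2)\big)\frac{\sin(\sqrt zP)}P\,dz,
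\end{equation}
with the Schwartz function $g(v)=2\sqrt\pi e^{-i\pi/4}\int\beta(\tau)\tau^{1/2}e^{i\tau v}d\tau$.

Let $s_0\in(0,\infty]$ be the infimum, over all geodesics, of the first positive zero of $J$. It is positive because $\calK$ is bounded. Fix $s<s_0$ and $y,y'\in\calM$. Insert into \eqref{AT} a smooth cutoff to a small neighborhood of $z=s^2$. This changes $A_T(s)$ by a function of $P$ that is $O(T^{-N}\la P\ra^{-N})$ for all $N$, and whose kernel therefore tends to $0$ as $T\to\infty$. For $z$ near $s^2$, use Hadamard's parametrix \cite[Section~17.4]{Hor} on the ball of radius $s_0$ in $T_y\calM$ and push it forward by $\exp_y$. This gives
\[
\frac{\sin(\sqrt zP)}P(y',y)=\frac1{2\pi}\sum_\gamma\Big(\frac{L_\gamma}{J_\gamma(L_\gamma)}\Big)^{\frac12}(z-L_\gamma^2)_+^{-\frac12}+O(1).
\]
The sum is finite and runs over the geodesics from $y$ to $y'$, of length $L_\gamma$. In \eqref{AT} the bounded term contributes $O(T^{-1/2})$. The function $\frac1{2\pi}(z-L^2)_+^{-1/2}$ contributes $\hat\beta(T(L^2-s^2))+o(1)$. Hence
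\begin{equation}\label{limit}
\lim_{T\to\infty}A_T(s)(y',y)=\sum_{\gamma:\,L_\gamma=s}\big(s/J_\gamma(s)\big)^{\frac12}.
\end{equation}
All terms are positive. So $J(s)\ge C_0^{-2}s$ for every geodesic and every $s<s_0$. Since $|J'(s)|\le e^{Cs}$ uniformly, $s_0$ cannot be finite. This proves (D1).

A critical point of $r$ gives a closed geodesic, of length $\ell$ say, along which $\calK$ is constant. By (D1), $\calK\le0$ there. Suppose $\calK=0$, so that $J(s)=s$. For $y$ on this geodesic and any $N\geq1$, \eqref{limit} and Cauchy--Schwarz give
\[
N\le\lim_{T\to\infty}\sum_{j=1}^NA_T(j\ell)(y,y)\le C_0\lim_{T\to\infty}\Big(\int\beta(\tau)\Big|\sum_{j=1}^Ne^{-iT\tau j^2\ell^2}\Big|^2d\tau\Big)^{\frac12}=C_0\sqrt N .
\]
This is false for large $N$. Thus every critical point of $r$ is a nondegenerate minimum, and there is only one. This proves (D2).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm2}\emph{(a)}]
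We use the standard quasimodes of a potential well; see \cite{Chr} for a related dichotomy for the resolvent. If $r$ is not unimodal, there are $\xi_1<\xi_0<\xi_2$ such that $r$ is larger at $\xi_0$ than at $\xi_1$ and $\xi_2$. After conjugation by $r^{d/2}$, $-\Delta_\calM$ acts on the $n$-th mode as $H_n=-\partial_\xi^2+\mu_n^2r^{-2}+O(1)$. Its lowest Dirichlet eigenvalue on $[\xi_1,\xi_2]$ satisfies $E\le\mu_n^2(r^{-2}|_{\xi_0}+o(1))$. Near the endpoints the potential exceeds $E$ by $c\mu_n^2$, so the eigenfunction and its derivative are exponentially small there. Cutting it off, we get $\psi$ supported in $[\xi_1,\xi_2]$ with $\|\psi\|_2=1$ and $\|(H_n-E)\psi\|_2\le e^{-c\mu_n}$. For $t=\frac12e^{c\mu_n}$, Duhamel's formula and \eqref{mode} give
\[
\tfrac12\le|\la e^{-itH_n}\psi,\psi\ra|\les C(n,\calM)\,t^{-\frac{d+1}2}.
\]
This is the exponential lower bound. It rules out \eqref{loss}, which implies $C(n,\calM)\les\la\mu_n\ra^k$.
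\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm2}\emph{(c)}]
Let $\beta$ be as above, $D=(a^2-\Delta_\Omega)^{1/2}$, and
\[
Q_T=e^{-2\pi ir_0P}\beta(r_0P/T)\,\beta(D/T),\qquad T\gg1.
\]
Smooth dyadic multipliers are uniformly bounded on $L^1(S^d)$. So \eqref{loss} and Corollary~\ref{cor:wave} imply $\|Q_T\|_{1\to\infty}\les T^{1+\frac d2+k}$. On the diagonal over $u=0$, the kernel of $Q_T$ is a nonzero constant times
\[
\sum_lN_l\,\beta(\nu/T)\int e^{-2\pi ir_0\lambda}\beta(r_0\lambda/T)\,\Im G(0,0)\,\lambda\,d\lambda,\qquad\nu=l+a ,
\]
where $N_l\sim\nu^{2a}$. Insert \eqref{param} with $B=r_0$. Here $s=r_0|\theta|$, and $m=c\,v_0+O(\lambda^{-1})$ with $c\ne0$ near $\theta=2\pi$. The term with $\bar G$ is nonstationary in $\lambda$. The term with $G$ has phase $r_0\lambda(|\theta|-2\pi)-\nu\theta$. Its only critical point is $\theta=2\pi$, $r_0\lambda=\nu$, and it is nondegenerate. The integral therefore equals
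\[
c'e^{-2\pi i\nu}\nu^{\frac12}\beta(\nu/T)+O(T^{-\frac12}),\qquad c'\ne0 .
\]
The factor $e^{-2\pi i\nu}=e^{-2\pi ia}$ does not depend on $l$, so the sum has size $T^{d+\frac12}$. Hence $d+\frac12\le1+\frac d2+k$, that is, $k\ge\frac{d-1}2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} P.~B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).

\bibitem{BGH} N.~Burq, C.~Guillarmou, A.~Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010); arXiv:0907.3545.

\bibitem{Chr} H.~Christianson, \emph{High-frequency resolvent estimates on asymptotically Euclidean warped products}, arXiv:1303.6172.

\bibitem{CSST} O.~Costin, W.~Schlag, W.~Staubach, S.~Tanveer, \emph{Semiclassical analysis of low and zero energy scattering for one-dimensional Schr\"odinger operators with inverse square potentials}, J. Funct. Anal. 255 (2008).

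\bibitem{DPR} P.~D'Ancona, V.~Pierfelice, F.~Ricci, \emph{On the wave equation associated to the Hermite and the twisted Laplacian}, J. Fourier Anal. Appl. 16 (2010).

\bibitem{DSS} R.~Donninger, W.~Schlag, A.~Soffer, \emph{On pointwise decay of linear waves on a Schwarzschild black hole background}, Comm. Math. Phys. 309 (2012).

\bibitem{F} G.~A.~Ford, \emph{The fundamental solution and Strichartz estimates for the Schr\"odinger equation on flat Euclidean cones}, Comm. Math. Phys. 299 (2010).

\bibitem{HW} A.~Hassell, J.~Wunsch, \emph{The Schr\"odinger propagator for scattering metrics}, Ann. of Math. 162 (2005).

\bibitem{Hor68} L.~H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968).

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{JZ} Q.~Jia, J.~Zhang, \emph{The effect of geometric focusing on dispersive estimates for the Schr\"odinger and wave equations}, arXiv:2606.09280.

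\bibitem{Sch} W.~Schlag, \emph{On pointwise decay of waves}, J. Math. Phys. 62 (2021); arXiv:2012.14448.

\bibitem{SSS1} W.~Schlag, A.~Soffer, W.~Staubach, \emph{Decay for the wave and Schr\"odinger evolutions on manifolds with conical ends, Part I}, Trans. Amer. Math. Soc. 362 (2010); arXiv:0801.1999.

\bibitem{SSS2} W.~Schlag, A.~Soffer, W.~Staubach, \emph{Decay for the wave and Schr\"odinger evolutions on manifolds with conical ends, Part II}, Trans. Amer. Math. Soc. 362 (2010); arXiv:0801.2001.

\bibitem{Z} Z.~Zhang, \emph{Strichartz and spectral projection estimates on asymptotically conic manifolds}, arXiv:2605.07629.

\end{thebibliography}

\end{document}
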